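\documentclass{amsart}

\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\scal#1#2{\langle #1, #2\rangle}
\def\R#1{\mathbb{R}^{#1}}
\DeclareMathOperator{\trace}{tr}

\begin{document}

\title[Cubic solutions of the $p$-Laplace equation]{A short proof of the non-existence of cubic solutions of the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a single Taylor expansion at a maximum point on the unit sphere, we prove Tkachev's theorem that no nonzero cubic form on $\R{n}$ solves the $p$-Laplace equation when $p\notin\{1,2\}$. The proof uses only calculus and the spectral theorem.
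\end{abstract}

\maketitle

\section{Introduction}

This note concerns real polynomial solutions of the $p$-Laplace equation in $\R{n}$, written in the non-divergence form
\begin{equation}\label{plaplace}
\Delta_p u:=|Du|^2\Delta u+(p-2)\scal{D^2u\,Du}{Du}=0.
\end{equation}
For $p>1$, solutions are real analytic away from their critical points \cite{Lewis77}. Whether a nonconstant solution with $p\ne2$ can be analytic \emph{at} a critical point is a question going back to Lewis \cite{Lewis80}. Passing to the leading Taylor term reduces it to the following.

\begin{conjecture}\label{con}
For $p>1$, $p\neq2$, no nonzero homogeneous polynomial of degree $m\ge2$ satisfies \eqref{plaplace}.
\end{conjecture}

Lewis \cite{Lewis80} settled the cases $n=2$ and $m=2$. Tkachev \cite{Tk16} proved the case $m=3$ by means of nonassociative algebras, and Lewis and Vogel \cite{LV} treated $m=4$, as well as $m=5$ in $\R{3}$. Recently Manfredi and Sobral \cite{MS} used the Bernstein--Szeg\H{o} inequality to cover all degrees when $n\ge3$ and $p\ge n-1/13$. Our purpose is to give a short direct proof of Tkachev's theorem, for its full range of real exponents.

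\begin{theorem}[Tkachev]\label{th:main}
Let $n\ge2$ and $p\in\R{}\setminus\{1,2\}$. Then every homogeneous cubic polynomial satisfying \eqref{plaplace} in $\R{n}$ vanishes identically.
\end{theorem}

\begin{remark}
The preprint of \cite{Tk16} dated March 2015 gives the exceptional exponents as $\{0,2\}$. This is a slip, since $\Delta_p(x_1^3)=54(p-1)x_1^5$, and the published version has $\{1,2\}$. Our proof includes $p=0$. It also shows that for $p=1$ the only cubic solutions are the cubes of linear forms (Remark~\ref{rem:one}).
\end{remark}

The proof in \cite{Tk16} attaches a metrised algebra to the cubic and translates \eqref{plaplace} into an identity of degree five in that algebra. This identity is polarized twice, and the resulting operator identity is evaluated at an idempotent. The orthogonal complement of the idempotent is then shown to be a subalgebra, and a second idempotent is used to prove that this subalgebra has zero product.

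We keep one idea from that proof, namely to work at a maximum point of $u$ on the sphere, which is where the idempotent comes from. The normal form \eqref{normal} at such a point goes back to Cartan's work on isoparametric cubics; see \cite{Tk10}. Our relation $A^3=0$ below is the coordinate form of a relation found in \cite{Tk16}. The simplification comes from subtracting a scalar matrix from the Hessian so that its corner entry vanishes. The equation then says that a certain linear function has a double zero, and the value of $p$ can be read off at that same point. No algebra, polarization or second extremal problem is needed.

Section~\ref{sec:prelim} fixes the coordinates and Section~\ref{sec:proof} proves Theorem~\ref{th:main}. Section~\ref{sec:rem}, which is not needed for the proof, applies the same expansion to quartics.

\section{Preliminaries}\label{sec:prelim}

Let $u\not\equiv0$ be a cubic form, and write $x=(t,y)\in\R{}\times\R{n-1}$. Since $u$ is odd, its maximum on the unit sphere is positive. Rotations and multiplication of $u$ by a constant preserve \eqref{plaplace}, so we may assume that this maximum equals $\frac16$ and is attained at $(1,0)$. Then $D_yu(1,0)=0$, so $u$ has no terms $t^2y_i$:
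\begin{equation}\label{normal}
u=\tfrac16t^3+\tfrac12t\scal{Ay}{y}+C(y),
\end{equation}
where $A$ is a symmetric matrix and $C$ is a cubic form.

Adding and subtracting $(p-2)t|Du|^2$, we rewrite \eqref{plaplace} as
\begin{equation}\label{shift}
\ell\,|Du|^2+(p-2)\scal{(D^2u-tI)Du}{Du}=0,
\end{equation}
where $\ell:=\Delta u+(p-2)t$ is a \emph{linear} function of $x$.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Suppose that $p\ne2$ and that the cubic \eqref{normal} is a solution. We show that $p=1$. On the hyperplane $t=1$, as $y\to0$,
\[
Du=\begin{pmatrix}\frac12\\[2pt] Ay\end{pmatrix}+O(|y|^2),
\qquad
D^2u-I=\begin{pmatrix}0&(Ay)^{\top}\\[2pt] Ay&A-I+O(|y|)\end{pmatrix}.
\]
The corner entry is exactly zero, so
\[
\scal{(D^2u-I)Du}{Du}=|Ay|^2+\scal{(A-I)Ay}{Ay}+O(|y|^3)=\scal{A^3y}{y}+O(|y|^3),
\]
and \eqref{shift} becomes
\begin{equation}\label{key}
\ell(1,y)\,|Du(1,y)|^2+(p-2)\scal{A^3y}{y}=O(|y|^3).
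\end{equation}
Since $Du(1,0)\ne0$, the affine function $\ell(1,y)$ is $O(|y|^2)$, and hence identically zero. Now \eqref{key} gives $\scal{A^3y}{y}\equiv0$, so $A=0$ because $A$ is symmetric. Therefore
\[
0=\ell(1,0)=(1+\trace A)+(p-2)=p-1. \qquad\qed
\]

\section{Concluding remarks}\label{sec:rem}

\begin{remark}\label{rem:one}
Let $p=1$. The proof still gives $\ell\equiv0$ and $A=0$, so \eqref{shift} reads $\scal{D^2C\,DC}{DC}=t|DC|^2$. The left side does not depend on $t$. Thus $C=0$ and $u=t^3/6$.
\end{remark}

As in \cite{Tk16}, the theorem restricts the critical points of analytic solutions.

\begin{corollary}
Let $p>1$, $p\ne2$, and let $v$ be a real analytic solution of \eqref{plaplace} near $x_0$ with $Dv(x_0)=0$. Then $D^2v(x_0)=0$ and $D^3v(x_0)=0$.
\end{corollary}

\begin{proof}
If $u$ is the leading Taylor term of $v-v(x_0)$ and $m=\deg u$, then $\Delta_pu$ is the term of degree $3m-4$ in $\Delta_pv$, so it vanishes. Theorem~\ref{th:main} excludes $m=3$. If $u=\frac12\scal{Bx}{x}$ with $B\ne0$ symmetric, then $(\trace B)B^2=(2-p)B^3$. So all nonzero eigenvalues of $B$ equal $\trace B/(2-p)$, and summing them gives $p=2-\operatorname{rank}B\le1$.
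\end{proof}

Finally, the expansion of Section~\ref{sec:proof} also settles the next degree. The result is due to Lewis and Vogel. We quote their work from \cite{MS} and have not been able to consult its text, so we make no comparison with their arguments.

\begin{proposition}[\cite{LV}]
Conjecture~\ref{con} holds for $m=4$.
\end{proposition}

\begin{proof}
Let $u\not\equiv0$ be a quartic solution, and define a symmetric matrix $B$ by $\Delta u=(2-p)\scal{Bx}{x}$. Let $e$ be a critical point of $u$ on the unit sphere with $c:=4u(e)\ne0$. For $y\perp e$ we have
\[
c^{-1}u(te+y)=\tfrac14t^4+\tfrac12t^2\scal{Ay}{y}+O(|y|^3)
\]
with $A$ symmetric. Subtracting $u_{tt}I$ from the Hessian as before, we get from \eqref{plaplace}, at $x=e+y$,
\begin{align*}
\scal{Bx}{x}&=u_{tt}+\frac{\scal{(D^2u-u_{tt}I)Du}{Du}}{|Du|^2}\\
&=c\bigl(3+\scal{Ay}{y}+4|Ay|^2+\scal{(A-3I)Ay}{Ay}\bigr)+O(|y|^3).
\end{align*}
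Hence $Be=3ce$, and $B=c\,\phi(A)$ on $e^\perp$. Here $\phi(\lambda)=\lambda+\lambda^2+\lambda^3$ is strictly increasing and $\phi(0)=0$.

Next, $u$ solves the uniformly elliptic equation $\trace\bigl((I+(p-2)\nu\otimes\nu)D^2u\bigr)=0$, where $\nu=Du/|Du|$; at a critical point take for $\nu$ any limit of these unit vectors. By Hopf's strong maximum principle \cite[Theorem~3.5]{GT}, a nonconstant $C^2$ solution of such an equation in $\R{n}$ attains neither a maximum nor a minimum. Since $u(0)=0$, it follows that $u$ changes sign.

Let $e$ and $f$ be points of maximum and minimum of $u$ on the sphere, so that $u(e)>0>u(f)$. They are eigenvectors of $B$ with eigenvalues $12u(e)$ and $12u(f)$, hence orthogonal. Since $\phi$ is injective, $Af=\lambda f$ with $\phi(\lambda)=3u(f)/u(e)<0$, so $\lambda<0$. Thus the coefficient of $t^2s^2$ in $u(te+sf)$ is $2u(e)\lambda<0$. The same argument applied to $-u$, with $e$ and $f$ interchanged, shows that this coefficient is positive, a contradiction.
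\end{proof}

\end{document}
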